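\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\br}{2.5D-BR}
\title{Boxes in 2.5 Dimensions:\\ Treewidth, Density, and Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A 2.5D box visibility representation (\br{}) draws the vertices of a graph as boxes standing on a common plane and its edges as axis-parallel lines of sight parallel to that plane. Arleo et al.\ showed that every graph of pathwidth at most $7$ has one. We prove that: $(i)$ Every graph of \emph{treewidth} at most $11$ has a \br{}, computable in linear time, while some graph of pathwidth $18$ has none; $(ii)$ Every graph whose vertex set can be split into three parts inducing outerplanar graphs and two parts inducing two-page graphs has a \br{}, and in particular so does every $1$-planar or $2$-planar graph; $(iii)$ Five parts is best possible, since some $6$-colorable graph has no \br{}. We then deduce that the maximum number of edges of an $n$-vertex graph with a \br{} is $(\frac25+o(1))n^2$. Finally, we show that deciding whether a graph has a \br{} is NP-complete.
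\end{abstract}

\section{Introduction}

In a visibility representation, the vertices of a graph are disjoint geometric objects and adjacent vertices must see each other. Horizontal bars with vertical lines of sight represent only planar graphs~\cite{TT,Wismath}. \emph{Rectangle visibility representations} allow both axis directions. They exist for all graphs of treewidth at most $4$~\cite{BDHS}, but only for graphs with at most $6n-20$ edges~\cite{HSV}, and recognition is NP-hard~\cite{Shermer}. Three-dimensional models use parallel rectangles~\cite{Bose,FHW} or boxes~\cite{FM}.

Arleo et al.~\cite{Arleo} introduced \emph{2.5D box visibility representations (\br{}s)}, in which the boxes stand on the plane $z=0$ and the lines of sight are parallel to the $x$- or $y$-axis. They represented all complete bipartite graphs and all graphs of pathwidth at most $7$, and showed that $K_{19}$ is the largest representable complete graph. They asked whether all partial $5$-trees and all $1$-planar graphs are representable, and for the complexity of recognition. Angelini et al.~\cite{ABKM} represented $1$-planar graphs by parallel rectangles in 3D and raised the question on \br{}s again. To our knowledge these questions have remained open, and the bounds of $7$ for pathwidth and $4$ for treewidth have not been improved.

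We answer these questions and improve both bounds. Our results are the following.

\begin{itemize}
\item The join of three outerplanar graphs and two two-page graphs has a \br{} (Section~\ref{se:joins}). One of the outerplanar graphs may be replaced by a disjoint union of copies of $K_5$.

\item This has a converse (Section~\ref{se:joins}). If a join of graphs, each taken in many disjoint copies, has a \br{}, then there are at most five of them. If there are five, then two are outerplanar and two others are two-page graphs.

\item Every graph of treewidth at most $11$ has a \br{}, computable in linear time (Section~\ref{se:treewidth}). The same holds for $9$-degenerate graphs, which include the $1$-planar and $2$-planar graphs. Some graph of pathwidth $18$ has no \br{}. We do not determine the exact thresholds for pathwidth and treewidth; both lie between $11$ and $17$.

\item All $k$-colorable graphs have a \br{} if and only if $k\leq5$, and the maximum number of edges is $(\frac25+o(1))n^2$ (Section~\ref{se:recognition}).

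\item Recognizing the graphs that have a \br{} is NP-complete (Section~\ref{se:recognition}).
\end{itemize}

The overall shape of our construction, four staircases around a tall center, is that of the drawing of $K_{19}$ in~\cite{Arleo}. What we add is that each of the five groups can hold an arbitrarily large graph of the right kind, and that this shape is essentially forced. Encoding an outerplanar graph by the lengths of bars is a known device~\cite{Cobos,GMS}, and Angelini et al.~\cite{ABKM} also use the two ends of a rectangle independently.

\section{Preliminaries}\label{se:prelim}

We use the model of~\cite{Arleo}. A \emph{box} is a set $r\times[0,h]$, where the \emph{footprint} $r$ is a closed axis-aligned rectangle and $h>0$ is the \emph{height}. In the plane $z=0$ we use compass directions, with the $x$-axis pointing east and the $y$-axis pointing north. \emph{Horizontal} and \emph{vertical} mean parallel to these two axes, while \emph{taller} and \emph{shorter} always refer to height.

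A \emph{sight line} between two boxes is a horizontal or vertical segment that joins interior points of facing sides of their footprints, such that every other box whose footprint it meets is shorter than both. We say that it \emph{crosses} those other boxes. A \br{} of a graph $G$ assigns pairwise disjoint boxes to the vertices so that adjacent vertices have a sight line. This is the weak $\epsilon$-visibility model: non-adjacent vertices may also see each other. Hence every subgraph of a representable graph is representable. We identify vertices with their boxes.

Shrinking the boxes slightly destroys no visibility. So, whenever we analyze a given \br{}, we assume that all heights, all $x$-coordinates of sides, and all $y$-coordinates of sides are distinct. A line \emph{stabs} a set of boxes if it meets the interiors of all their footprints. Two boxes with overlapping $y$-extents have disjoint $x$-extents, and two boxes with disjoint $x$-extents can only have horizontal sight lines. The next lemma is the usual planarity argument for bar visibility.

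\begin{lemma}\label{le:planar}
Let $S$ be a set of boxes and let $E$ be a set of pairs of boxes of $S$, each having a horizontal sight line that crosses no box of $S$. Then the graph $(S,E)$ is planar.
\end{lemma}
\begin{proof}
The sight lines are pairwise disjoint and meet the footprints of $S$ only at their ends. Contracting each footprint to a point gives a planar drawing.\qed
\end{proof}

The \emph{join} $G\vee H$ is the disjoint union of $G$ and $H$ together with all edges between them, and $tH$ is the disjoint union of $t$ copies of $H$. Given a vertex order $v_1,\dots,v_n$, a \emph{page} is a set of edges that contains no two edges $v_iv_j$ and $v_kv_l$ with $i<k<j<l$. A graph is outerplanar if and only if its edges form one page for some order~\cite{BK}. It is a \emph{two-page graph} if, for some order, its edges can be split into two pages. Two-page graphs are planar, and are also known as subhamiltonian planar graphs~\cite{BK}. Both classes are closed under disjoint union. We also use that $H$ is outerplanar if $H\vee K_1$ is planar.

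\section{2.5D Box Representations of Joins}\label{se:joins}

We first represent joins of five graphs. We then show that the number of graphs cannot be increased, and that the hypotheses on four of them cannot be weakened. The construction rests on three lemmas, the first of which is essentially known~\cite{Cobos,GMS}.

\begin{lemma}\label{le:rank}
For every page on $v_1,\dots,v_n$ one can compute in linear time a permutation $\lambda$ of $\{1,\dots,n\}$ such that $\lambda(k)<\min\{\lambda(i),\lambda(j)\}$ whenever $v_iv_j$ is in the page and $i<k<j$.
\end{lemma}
\begin{proof}
Say that an edge $v_av_b$ \emph{covers} $k$ if $a<k<b$, and let $d(k)$ be the number of edges of the page covering $k$. Let $v_iv_j$ cover $k$. An edge $v_av_b$ covering $i$ has $b\geq j$, so it covers $k$ too. As $v_iv_j$ covers $k$ but not $i$, we get $d(k)>d(i)$. Symmetrically, $d(k)>d(j)$. Let $\lambda$ rank the indices by non-increasing $d$. Prefix sums and bucket sort give the time bound.\qed
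\end{proof}

We call such a $\lambda$ a \emph{ranking} of the page. A box is \emph{exposed to the east} if some eastward ray from an interior point of the east side of its footprint meets no other footprint. The other three directions are defined likewise. A graph is \emph{exposed} if it has a \br{} in which every box is exposed in all four directions.

\begin{lemma}\label{le:center}
Outerplanar graphs, $K_5$, and disjoint unions of exposed graphs are exposed.
\end{lemma}
\begin{proof}
Let the edges of a graph form a page on $c_1,\dots,c_r$, with ranking $\lambda$. Give $c_i$ the footprint $[2i-1,2i]\times[i,i+r]$ and the height $\lambda(i)$. Every edge has a sight line on $y=r+\frac12$. The $x$-extents are disjoint, so all boxes are exposed to the north and south. Box $c_i$ is exposed to the east on $y=i+\frac12$ and to the west on $y=i+r-\frac12$.

For $K_5$, take a box $c_0$ of height $1$ on $[-2,2]^2$, a box $c_1$ of height $2$ on $[-5,-3]\times[-1,4]$, and the three images of $c_1$ under quarter turns about the origin. Box $c_1$ sees $c_0$ and the opposite box on $y=0$, and it sees the box on $[-1,4]\times[3,5]$ on $y=\frac72$. It is exposed to the east and west on $y=\frac52$, and to the north and south on $x=-\frac92$. Box $c_0$ is exposed to the west on $y=-\frac32$. The remaining cases follow by rotation.

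For a disjoint union, translate the representations so that they occupy disjoint $x$-ranges and disjoint $y$-ranges.\qed
\end{proof}

\begin{lemma}\label{le:arms}
Let $\Gamma$ be a \br{} of $G$ in which every box is exposed to the east and west. Let $A$ be outerplanar and let $B$ be a two-page graph. Then $G\vee A\vee B$ has a \br{} in which the boxes of $A$ and $B$ are exposed to the north and south, as is every box that was so exposed in $\Gamma$.
\end{lemma}
\begin{proof}
Let the footprints of $\Gamma$ lie in $[-M,M]^2$. Let $a_1,\dots,a_p$ be a one-page order of $A$, with ranking $\lambda$. Let $b_1,\dots,b_q$ be a two-page order of $B$, with rankings $\mu$ and $\nu$ of the two pages. Increase all heights in $\Gamma$ by $p+q$, which preserves its sight lines, and add the following boxes (see Figure~\ref{fi:arms}):
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
 & x\text{-extent} & y\text{-extent} & \text{height}\\[2pt]
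a_i & [M+2i-1,\;M+2i] & [-M-\lambda(i),\;M+i] & q+i\\[2pt]
b_j & [-M-2j,\;-M-2j+1] & [-M-\nu(j),\;M+p+\mu(j)] & j
\end{array}
\]
The $x$-extent of each new box is disjoint from those of all other boxes, which gives the claim on exposure. We check the new edges.

\smallskip\noindent -- \textbf{Between $G$ and $A\cup B$.} The free eastward ray of a box $c$ of $\Gamma$ reaches $a_i$ after crossing only $a_1,\dots,a_{i-1}$. These are shorter than both $c$ and $a_i$. In the same way the westward ray reaches each $b_j$.

\smallskip\noindent -- \textbf{Between $A$ and $B$.} Join $a_i$ to $b_j$ on $y=M+i-\frac12$. This segment passes north of $a_1,\dots,a_{i-1}$ and of $\Gamma$. It crosses only $b_1,\dots,b_{j-1}$, which are shorter than both $a_i$ and $b_j$.

\smallskip\noindent -- \textbf{Inside $A$.} For an edge $a_ia_k$ use $y=-M-\min\{\lambda(i),\lambda(k)\}+\frac12$. By Lemma~\ref{le:rank}, this passes south of all boxes between $a_i$ and $a_k$.

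\smallskip\noindent -- \textbf{Inside $B$.} For an edge $b_jb_k$ use $y=M+p+\min\{\mu(j),\mu(k)\}-\frac12$ if it is on the first page, and $y=-M-\min\{\nu(j),\nu(k)\}+\frac12$ otherwise. Again no box is crossed.\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.42cm,y=0.27cm,font=\scriptsize]
\draw[fill=black!25] (-2,-2) rectangle (2,2); \node at (0,0) {$\Gamma$};
\foreach \k/\r/\h in {1/2/5,2/1/6,3/3/7}{
 \draw[fill=black!8] (1+2*\k,-2-\r) rectangle (2+2*\k,2+\k);
 \node at (1.5+2*\k,0) {$\h$}; \node at (1.5+2*\k,-7) {$a_{\k}$};}
\foreach \k/\r/\s in {1/3/2,2/1/3,3/2/1,4/4/4}{
 \draw[fill=black!8] (-2-2*\k,-2-\s) rectangle (-1-2*\k,5+\r);
 \node at (-1.5-2*\k,0) {$\k$}; \node at (-1.5-2*\k,-7) {$b_{\k}$};}
\draw[dashed] (5,3.5)--(-7,3.5) (4,-3.5)--(7,-3.5)
 (-4,6.5)--(-7,6.5) (-6,-4.5)--(-9,-4.5) (2,1.3)--(7,1.3);
\end{tikzpicture}
\caption{Lemma~\ref{le:arms} for $A=K_3$ and $B=K_4$. The numbers are heights, and some sight lines are dashed.}\label{fi:arms}
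\end{figure}

\begin{theorem}\label{th:join}
Let $G_0$ be exposed (for example, outerplanar), let $G_1,G_2$ be outerplanar, and let $G_3,G_4$ be two-page graphs. Then $G_0\vee G_1\vee G_2\vee G_3\vee G_4$ has a \br{}.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:arms} to $G_0$, $G_1$, and $G_3$. All boxes of the result are exposed to the north and south. Rotate it by a quarter turn and apply Lemma~\ref{le:arms} again, with $G_2$ and $G_4$.\qed
\end{proof}

The graphs $G_i$ may be empty. If $G_0$ is outerplanar and the vertex orders and pages are given, the construction takes $O(n)$ time, where $n$ is the total number of vertices, and all its coordinates are integers of size $O(n)$. Complete bipartite graphs and $K_{19}=K_5\vee K_3\vee K_3\vee K_4\vee K_4$ are special cases of Theorem~\ref{th:join}.

\medskip

We turn to the converse. A \emph{horizontal} (\emph{vertical}) \emph{staircase} is a possibly empty set of boxes that is stabbed by a horizontal (vertical) line along which the heights are monotone. A sight line between two boxes of a staircase is parallel to that line. It crosses no box of the staircase, because a box between the two is taller than one of them.

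\begin{lemma}\label{le:staircase}
The subgraph induced by a staircase is a two-page graph.
\end{lemma}
\begin{proof}
Let the line $y=0$ stab the boxes $v_1,\dots,v_n$ in this order, and fix a sight line for each edge. Put an edge on the first page if its sight line has $y\geq0$, and on the second page otherwise. Suppose that $v_iv_j$ and $v_kv_l$, with $i<k<j<l$, are on the same page, with sight lines on $y=\eta$ and $y=\eta'$. If $|\eta|\leq|\eta'|$, the $y$-extent of $v_k$ contains $0$ and $\eta'$, hence $\eta$, so the first sight line crosses $v_k$. Otherwise the second one crosses $v_j$. Both cases are impossible.\qed
\end{proof}

For a set $W$ of boxes, the $x$-coordinates of their east and west sides cut the $x$-axis into $2|W|+1$ open intervals, the \emph{$x$-cells} of $W$. The \emph{$y$-cells} are defined likewise. If the extent of a box of $W$ meets a cell, then it contains that cell. Let $m(w)=256(2w+1)^4+1$.

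\begin{lemma}\label{le:four}
Let $A$ and $W$ be sets of boxes of a \br{} with $|W|\leq w$ and $|A|\geq m(w)$. If every box of $W$ is adjacent to and shorter than every box of $A$, then $W$ can be partitioned into two horizontal and two vertical staircases.
\end{lemma}
\begin{proof}
Classify the boxes of $A$ by the four cells of $W$ that contain the coordinates of their four sides. Some class has at least $257$ boxes. Among $257$ intervals, either $17$ are pairwise disjoint or $17$ share a point, and boxes whose $x$-extents share a point have disjoint $y$-extents. So, after exchanging the axes if necessary, $17$ boxes of the class have pairwise disjoint $x$-extents.

Order them from west to east and apply the Erd\H{o}s--Szekeres theorem~\cite{ESz} twice, passing from $17$ boxes to $5$ and then to $3$. We obtain $a_1,a_2,a_3$, in this order, such that the $y$-coordinates of their north sides are monotone, and so are those of their south sides. The north sides lie in one $y$-cell $J^+$ and the south sides in one $y$-cell $J^-$. The east side of $a_1$ lies between the west sides of $a_1$ and $a_2$, so all three $x$-extents lie in one $x$-cell $I$.

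For each $v\in W$ fix a sight line to $a_2$. If it is vertical, the $x$-extent of $v$ contains $I$. We put $v$ in $W_1$ or $W_2$ according to whether it lies north or south of $a_2$.

If the sight line is horizontal, the $x$-extent of $v$ misses that of $a_2$, and therefore misses $I$. Let $a=a_1$ if $v$ is west of $I$, and $a=a_3$ otherwise. As $a$ is taller than $v$, the sight line passes either north or south of $a$. We put $v$ in $W_3$ or $W_4$, respectively.

For $v\in W_3$, the box $a_2$ reaches farther north than $a$, and the sight line runs between their north sides. Its $y$-coordinate is thus in $J^+$, so the $y$-extent of $v$ contains $J^+$. By monotonicity, $a_2$ reaches farther north than only one of $a_1$ and $a_3$. Hence all boxes of $W_3$ lie on the same side of $I$. The same argument applies to $W_4$ and $J^-$.

In each $W_i$, then, all boxes lie on the same side of $a_2$ and span a common cell, within which their sight lines to $a_2$ run. The sight line of each box therefore crosses all boxes of $W_i$ that are nearer to $a_2$. So the heights increase with the distance from $a_2$, and $W_i$ is a staircase.\qed
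\end{proof}

Let $t(h)=6\,m(320h^2)+64h$, which is $O(h^8)$.

\begin{theorem}\label{th:converse}
Let $H_1,\dots,H_r$ be graphs with at least one and at most $h$ vertices each, and let $t\geq t(h)$. If $tH_1\vee\dots\vee tH_r$ has a \br{}, then $r\leq5$. If moreover $r=5$, then the graphs can be renumbered so that $H_2,H_3$ are outerplanar and $H_4,H_5$ are two-page graphs.
\end{theorem}
\begin{proof}
By passing to a subgraph we may assume $r\in\{5,6\}$. Call $tH_i$ \emph{part $i$}. Let $c=64h$ and $m=m(5ch)$, so that $t\geq6m+c$. Among the $6m$ tallest boxes, $m$ belong to one part, say part $1$. Let $A$ be the set of these $m$ boxes. In each other part choose $c$ copies of $H_i$ that avoid the $6m$ tallest boxes, and let $W$ be the union of the chosen copies. Lemma~\ref{le:four} partitions $W$ into two horizontal and two vertical staircases.

Each part $i\geq2$ has at least nine boxes in $W$, so some staircase $S_i$ contains three of them. No staircase contains three boxes from each of two parts, as it would then contain $K_{3,3}$, contrary to Lemma~\ref{le:staircase}. Hence the $S_i$ are distinct, which gives $r=5$. Moreover, at most six boxes of part $i$ lie in the three staircases other than $S_i$. So $S_i$ contains $c-6$ whole copies of $H_i$, and we let $P_i$ be their union. By Lemma~\ref{le:staircase}, $H_2,\dots,H_5$ are two-page graphs.

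Let $S_i$ and $S_j$ be the two horizontal staircases. We show that $H_i$ or $H_j$ is outerplanar; the same argument for the vertical staircases completes the proof. Let $s=24h+3$. Among the $2s$ shortest boxes of $P_i\cup P_j$, we may assume that $s$ belong to $P_j$. Call their set $Q$. Since $c-6\geq2s+4$, four copies of $H_i$ in $P_i$ avoid these $2s$ boxes. Their union $P$ has at most $4h$ boxes, all taller than those of $Q$.

The boxes of $Q$ have disjoint $x$-extents. So the $x$-extents of at least $s-8h=16h+3$ of them lie within $x$-cells of $P$, of which there are at most $8h+1$. Thus one cell $I$ contains the $x$-extents of three boxes $q_1,q_2,q_3\in Q$. After a reflection, their heights increase from west to east.

At most one box of $P$ has an $x$-extent meeting $I$, since these extents are disjoint. We claim that at most two boxes of $P$ lie east of $I$. Otherwise three of them form a $K_{3,3}$ with $q_1,q_2,q_3$. Its sight lines are horizontal, and they cross none of the six boxes, because those of the six that lie east of $q_k$ are all taller than $q_k$. This contradicts Lemma~\ref{le:planar}.

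Hence one of the four copies of $H_i$ lies entirely west of $I$. The sight lines within this copy cross neither a box of the copy, which is a staircase, nor $q_1$. Those from the copy to $q_1$ cross no box of the copy, since $q_1$ is shorter than all of them. All these sight lines are horizontal. By Lemma~\ref{le:planar}, $H_i\vee K_1$ is planar, so $H_i$ is outerplanar.\qed
\end{proof}

Since $tK_5$ is exposed and $K_5$ is not a two-page graph, Theorems~\ref{th:join} and~\ref{th:converse} combine into an exact statement.

\begin{corollary}\label{co:exact}
Let $H_1,\dots,H_4$ be graphs with at least one and at most $h$ vertices each, where $h\geq5$, and let $t\geq t(h)$. Then $tK_5\vee tH_1\vee\dots\vee tH_4$ has a \br{} if and only if two of $H_1,\dots,H_4$ are outerplanar and the other two are two-page graphs.
\end{corollary}

\section{2.5D Box Representations of Graphs with Treewidth at Most 11}\label{se:treewidth}

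A graph has treewidth at most $k$ if and only if it is a spanning subgraph of a graph with a vertex order in which the earlier neighbors of each vertex form a clique of size at most $k$. We call this a \emph{$k$-order}. For fixed $k$, such a supergraph and order can be found in linear time~\cite{Bodlaender}. Treewidth is at most pathwidth, and already trees have unbounded pathwidth.

We split the graph into five parts of small treewidth by a standard coloring argument (cf.~\cite{DOSV}) and apply Theorem~\ref{th:join}. The next lemma is due to Rengarajan and Veni Madhavan~\cite{RV}; we include a proof to make the running time explicit.

\begin{lemma}\label{le:twotree}
Given a graph with a $2$-order, a two-page embedding can be computed in linear time.
\end{lemma}
\begin{proof}
By adding edges we may assume that the first two vertices are adjacent and that every later vertex has exactly two earlier neighbors, which are adjacent. We insert the vertices into a linked list and maintain the following invariant: each vertex is the right end of at most one edge of page~1, and the left end of at most one edge of page~2. The first edge goes on page~1.

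Let the next vertex $v$ have earlier neighbors $u$ and $w$, with $u$ left of $w$. Insert $v$ immediately left of $w$ if $uw$ is on page~1, and immediately right of $u$ otherwise. Put $uv$ on page~1 and $vw$ on page~2. This preserves the invariant.

Suppose that $uw$ is on page~1; the other case is symmetric. The edge $vw$ joins consecutive vertices and so crosses nothing. An edge of page~1 that crosses $uv$ either crosses $uw$ or is a second edge of page~1 with right end $w$. Neither is possible.\qed
\end{proof}

\begin{theorem}\label{th:treewidth}
Every $n$-vertex graph of treewidth at most $11$ has a \br{} with integer coordinates of size $O(n)$, and it can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Pass to a supergraph with an $11$-order and color it greedily, in this order, with $12$ colors. In the subgraph induced by any $j$ colors, the earlier neighbors of a vertex form a clique that avoids the color of that vertex. So this subgraph inherits a $(j-1)$-order.

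Group the colors as $12=2+2+2+3+3$. The first three groups induce forests, for which a depth-first preorder is a one-page order. The last two induce two-page graphs by Lemma~\ref{le:twotree}. The graph is a subgraph of the join of these five graphs, so Theorem~\ref{th:join} applies. Each step takes linear time.\qed
\end{proof}

A graph is \emph{$d$-degenerate} if every subgraph has a vertex of degree at most $d$. It is \emph{$k$-planar} if it can be drawn with at most $k$ crossings per edge.

\begin{theorem}\label{th:degenerate}
Every $9$-degenerate graph, and hence every $1$-planar or $2$-planar graph, has a \br{} that can be computed in linear time. Every graph of maximum degree at most $14$ has a \br{}.
\end{theorem}
\begin{proof}
A $9$-degenerate graph can be ordered in linear time so that each vertex has at most nine earlier neighbors. Place the vertices one by one into five classes, always choosing a class with at most one earlier neighbor. The classes induce forests, so Theorem~\ref{th:join} applies. A $2$-planar graph with $n\geq3$ vertices has at most $5n-10$ edges~\cite{PT}, and its subgraphs are $2$-planar. It is therefore $9$-degenerate.

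For maximum degree at most $14$, follow Lov\'asz~\cite{Lovasz} and take a partition into five classes with the fewest edges inside classes. Each vertex has at most two neighbors in its own class, as otherwise it could be moved to a class where it has fewer. The classes thus induce unions of paths and cycles, which are outerplanar.\qed
\end{proof}

In the other direction, $K_{20}$ has pathwidth $19$ and no \br{}~\cite{Arleo}. We lower this to $18$, using the following lemma as in~\cite{Arleo}.

\begin{lemma}[\cite{KGT}; see {\cite[Lemma~2]{Arleo}}]\label{le:cross}
If every two members of a finite family of axis-aligned rectangles have intersecting $x$-extents or intersecting $y$-extents, then one horizontal line and one vertical line together meet all of them.
\end{lemma}

A sequence of distinct numbers is \emph{unimaximal} if it increases up to its maximum and decreases afterwards. We count the maximum in the increasing part. The next proof refines the Erd\H{o}s--Szekeres type bound on such subsequences used in~\cite{FHW,Arleo}.

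\begin{lemma}\label{le:ten}
No \br{} contains a set $Q$ of nine boxes and $1601$ further boxes $v$ such that each set $Q\cup\{v\}$ is a clique stabbed by a horizontal line.
\end{lemma}
\begin{proof}
Suppose otherwise. Relative to $Q$, a box $v$ has one of ten positions from west to east and one of ten ranks by height. So $17$ of the boxes $v$ agree in both. Color a pair of them according to whether their $y$-extents are disjoint, overlap with the western box shorter, or overlap with the western box taller. Every $3$-coloring of the edges of $K_{17}$ has a monochromatic triangle; let $v_1,v_2,v_3$ be one. After a reflection, either their $y$-extents are pairwise disjoint, or they pairwise overlap and the heights increase from west to east.

List the boxes of $Q\cup\{v_1\}$ from west to east and compare them by height. A sight line between two members of a unimaximal subsequence crosses no member of that subsequence. As $K_5$ is not planar, Lemma~\ref{le:planar} shows that such a subsequence has length at most four.

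Label each box $e$ by $(\alpha(e),\beta(e))$, where $\alpha(e)$ is the length of a longest increasing subsequence ending at $e$, and $\beta(e)$ is that of a longest decreasing subsequence starting at $e$. Then $\alpha(e)+\beta(e)\leq5$. If $e$ precedes $f$, then $\alpha(e)<\alpha(f)$ or $\beta(e)>\beta(f)$, so the ten labels are distinct. There are exactly ten pairs of positive integers with sum at most five, so all of them occur.

Let $b=\beta(v_1)$. The $5-b$ boxes $e$ with $\beta(e)=b$ form an increasing subsequence, and the last of them starts a decreasing subsequence of length $b$. Together these give a unimaximal subsequence of length four with $v_1$ in its increasing part. Let $q_1,q_2,q_3$ be its other members. The same statement holds with $v_2$ or $v_3$ in place of $v_1$.

A sight line between $v_i$ and $q_k$ is horizontal and crosses none of $q_1,q_2,q_3$. Suppose that it crosses $v_j$. Then the $y$-extents of $v_i$ and $v_j$ overlap and $v_j$ is the shorter one, so $v_j$ is west of $v_i$. Hence $q_k$ is west of $v_j$. Since $v_j$ is in the increasing part, $q_k$ is shorter than $v_j$, which is impossible for a sight line crossing $v_j$. Thus Lemma~\ref{le:planar} applies to these six boxes and shows that $K_{3,3}$ is planar, a contradiction.\qed
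\end{proof}

\begin{theorem}\label{th:upper}
There is a graph of pathwidth $18$ that has no \br{}.
\end{theorem}
\begin{proof}
Let $\kappa=2\binom{19}{10}$, and let $T$ be the complete rooted tree with $19$ levels in which each inner node has $1601\kappa$ children. Form $G$ by joining every node to all its ancestors. The root-to-leaf paths are cliques of size $19$ and, in depth-first order, form a path decomposition. So $G$ has pathwidth $18$.

Suppose that $G$ has a \br{}. By Lemma~\ref{le:cross}, ten boxes of each root-to-leaf path are stabbed by a horizontal or a vertical line. Color the leaf by the direction of this line and the set of the ten levels. This uses at most $\kappa$ colors. Working upwards, give each inner node a color that at least $1601$ of its children have.

We may assume that the color of the root is (horizontal, $L$). Let $\ell$ be the deepest level in $L$. Descend through nodes of this color to a node $u$ on level $\ell-1$, and let $Q$ be the nine nodes on the path from the root to $u$ whose levels are in $L$. At least $1601$ children $v$ of $u$ have the color of the root, and each has a leaf of that color in its subtree. For each of them, $Q\cup\{v\}$ is stabbed by a horizontal line. This contradicts Lemma~\ref{le:ten}.\qed
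\end{proof}

\section{Edge Density and Recognition}\label{se:recognition}

We give two consequences of Section~\ref{se:joins}. The passage from complete multipartite graphs to edge density follows the approach of Felsner~\cite{Felsner} for a different class of box graphs.

\begin{theorem}\label{th:density}
All $k$-colorable graphs have a \br{} if and only if $k\leq5$. The maximum number of edges of an $n$-vertex graph that has a \br{} is $(\frac25+o(1))n^2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:join}, every complete $5$-partite graph has a \br{}. The balanced one has $\frac25n^2-O(1)$ edges. By Theorem~\ref{th:converse}, the complete $6$-partite graph with parts of size $t(1)$ has no \br{}, so it is not a subgraph of any representable graph. By the Erd\H{o}s--Stone theorem~\cite{ESt}, an $n$-vertex graph without a fixed complete $6$-partite subgraph has at most $(1-\frac15+o(1))\frac{n^2}{2}$ edges.\qed
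\end{proof}

\begin{theorem}\label{th:hardness}
Deciding whether a given graph has a \br{} is NP-complete.
\end{theorem}
\begin{proof}
The existence of a sight line depends only on the order of the coordinates along each of the three axes. So a representable $n$-vertex graph has a \br{} with coordinates in $\{0,\dots,2n\}$, which can be verified in polynomial time. Hence the problem is in NP.

Deciding whether a graph is a two-page graph is NP-complete~\cite{Wigderson,CLR}. Given an instance $H$, let $t=t(\max\{5,|V(H)|\})$ and
\[
G=tK_5\vee tK_1\vee tK_1\vee tK_1\vee tH .
\]
This graph can be built in polynomial time. By Corollary~\ref{co:exact}, it has a \br{} if and only if $H$ is a two-page graph.\qed
\end{proof}

\section{Open Problems}

We close with three questions.
$(i)$ What is the largest $k$ such that all graphs of treewidth $k$ have a \br{}, and what is the corresponding value for pathwidth? Theorems~\ref{th:treewidth} and~\ref{th:upper} place both between $11$ and $17$.
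$(ii)$ Does every $10$-degenerate graph have a \br{}?
$(iii)$ Which graphs are exposed? Theorem~\ref{th:converse} restricts four of the five graphs in a join, but says nothing about the fifth.

\end{document}
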